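\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Si}{\operatorname{Si}}
\begin{document}

\begin{center}
{\Large\bf Hoop conjecture and equal area law for high-dimensional AdS black holes with general smeared matter distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\centerline{\bf Abstract}
\vspace{3mm}
We study the Schwarzschild-Tangherlini anti-de Sitter black hole with a general smeared source in every dimension $n\ge4$. For the densities $r^ke^{-r^2/4\theta}$, Miao and Xu concluded numerically that the Maxwell equal area law holds only in a window $T_{c2}\le T<T_{c1}$, and that the hoop conjecture excludes the Gaussian for $n\ge6$. We prove that the lower temperature bound is absent: for an arbitrary smeared density, the law holds at positive pressure throughout $0<T\le T_{c2}$. For a class containing all their densities, its range is an interval from zero to $T_{c1}\le2T_{c2}$, and coexistence always lies below the Hawking-Page temperature. Both bounds are optimal. We also find the exact critical dimension of the hoop conjecture for two infinite-dimensional classes of sources. Superpositions of Gaussians can satisfy it if and only if $n\le5$. Densities $\rho$ with a non-negative form factor and a single-peaked $r^2\rho$ can satisfy it if and only if $n\le7$.

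\vskip 12pt
\noindent{\bf PACS Number(s)}: 04.50.Gh; 04.60.Bc; 04.70.Dy

\section{Introduction}

A minimal length is expected to prevent a mass from being localized at a point. Motivated by noncommutative geometry, Nicolini, Smailagic and Spallucci~\cite{NSS} modelled this effect by a Gaussian source and obtained a regular black hole with an extreme configuration. The construction was soon carried to higher dimensions~\cite{Rizzo} and to Lorentzian and ring-type sources~\cite{NM,Park}. Smeared sources also arise in higher-derivative and nonlocal gravity, where a form factor acts on the $\delta$-function~\cite{MMN,GN}. In that setting the absence of tachyons makes the Fourier transform of the source positive.

In an AdS background of radius $l$, the cosmological constant acts as a pressure,
\begin{equation}
P=\frac{(n-1)(n-2)}{16\pi l^2},\label{pres}
\end{equation}
and Gaussian black holes show a transition of van der Waals type~\cite{NT,SS,Frassino}. The coexisting small and large black holes are determined by the Maxwell equal area law. For the charged AdS black hole this law can be solved exactly~\cite{SSM}, whereas for smeared sources it has mostly been examined numerically, one density at a time.

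The closest work to ours is that of Miao and Xu~\cite{MX}, who considered
\begin{equation}
\rho(r)\propto r^ke^{-r^2/4\theta},\qquad k=0,1,2,\dots,\label{family}
\end{equation}
for $4\le n\le11$. They reached two conclusions. First, the equal area law holds for $T_{c2}\le T<T_{c1}$ and fails below $T_{c2}$, where the isotherm reaches negative pressures. Second, the hoop conjecture in the form of ref.~\cite{HC} excludes the Gaussian from six dimensions on. The same restrictions on $k$ were later used for asymptotically flat black holes~\cite{WW}. The thermodynamics has also been reconsidered with the area entropy~\cite{MX2,Wang}. Here we keep the thermodynamic quantities and the hoop criterion of ref.~\cite{MX}.

We replace both conclusions by theorems for general sources. We show that the equal area law holds in the whole range $0<T\le T_{c2}$, whatever the density, and we obtain optimal bounds on the critical temperature and the coexistence pressure. We then ask whether a different smearing can avoid the obstruction found for the Gaussian. No superposition of Gaussians can. A non-negative form factor can in six and seven dimensions, but, as long as $r^2\rho$ has a single peak, in no higher dimension. The proof of the last statement uses a positive combination of Fourier modes as a test function. This idea comes from the linear programming bounds for positive definite functions, see refs.~\cite{CE,KLM}.

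The paper is organized as follows. Section~\ref{sec2} introduces the black hole and determines the critical dimensions. Section~\ref{sec3} treats the phase transition and the equal area law, and section~\ref{sec4} is a summary. Two estimates of special functions are proved in the Appendix. We set $\hbar=c=k_B=G_N=1$.

\section{High-dimensional AdS black hole with a general smeared source}\label{sec2}

Let $n\ge4$ and $\nu:=n-3$, and let $\omega$ be the area of the unit $(n-2)$-sphere. We write the mass density as $M\rho(r)$. We call $\rho$ a {\em profile} if it is continuous, bounded and non-negative on $[0,\infty)$, and the mass fraction
\begin{equation}
F(r):=\omega\int_0^r\rho(s)s^{n-2}ds
\end{equation}
is positive for $r>0$ and tends to 1. The metric is $ds^2=-fdt^2+dr^2/f+r^2d\Omega_{n-2}^2$ with
\begin{equation}
f(r)=1-\frac{16\pi MF(r)}{(n-2)\omega r^{\nu}}+\frac{r^2}{l^2}.
\end{equation}
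A horizon at radius $r$ corresponds to the mass
\begin{equation}
M(r)=\frac{(n-2)\omega}{16\pi}\,u(r)\Big(1+\frac{r^2}{l^2}\Big),\qquad u(r):=\frac{r^\nu}{F(r)}.\label{mass}
\end{equation}
We shall often use
\begin{equation}
G(r):=\frac{rF'(r)}{F(r)}\ge0,\qquad \frac{ru'}{u}=\nu-G.\label{G}
\end{equation}
For eq.~(\ref{family}), $G$ is the function $G(n,k;x)$ of ref.~\cite{MX}.

Since $u\to\infty$ both as $r\to0$ and as $r\to\infty$, the mass has a minimum and an extreme black hole exists. By an {\em extremal radius} $r_0$ we mean any stationary point of $M(r)$, that is, any solution of
\begin{equation}
G(r_0)=\nu+\frac{2r_0^2}{l^2+r_0^2}.\label{ext}
\end{equation}
In this section $l=\infty$ is allowed. In all cases $G(r_0)\ge\nu$. The hoop conjecture, in the form used in refs.~\cite{HC,MX}, requires that the mean radius of the matter lie within the extremal horizon,
\begin{equation}
\bar r:=\int_0^\infty r\,dF(r)\le r_0.\label{hoop}
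\end{equation}

\subsection{Superpositions of Gaussians}

We begin with the profiles
\begin{equation}
\rho(r)=\int_0^\infty(\pi\lambda^2)^{-a}e^{-r^2/\lambda^2}d\mu(\lambda),\qquad a:=\frac{n-1}{2},\label{mix}
\end{equation}
where $\mu$ is a probability measure. By Bernstein's theorem these are exactly the profiles that are completely monotone in $r^2$. They include the Lorentzian types $(r^2+\theta)^{-s}$ with $s>a$, and $e^{-(r/\lambda)^\alpha}$ with $0<\alpha\le2$.

The Gaussian with $\lambda=1$ has mass fraction $F_0(x)=\gamma(a,x^2)/\Gamma(a)$ and mean radius $\bar x=\Gamma(a+\frac12)/\Gamma(a)$. Let $\tilde x$ be its extremal radius at $l=\infty$.

\begin{theorem}\label{t1}
Let $n\ge6$. For every profile (\ref{mix}), every $l$ and every extremal radius,
\begin{equation}
\frac{r_0}{\bar r}\le\frac{\tilde x}{\bar x}<\sqrt{\frac{7}{2n-4}}<1.
\end{equation}
Thus the pure Gaussian at $l=\infty$ maximizes $r_0/\bar r$, and the whole class violates eq.~(\ref{hoop}).
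\end{theorem}

\begin{proof}
Here $a\ge5/2$ and $\nu=2a-2$. The function $H(x):=xF_0'-\nu F_0$ satisfies $H(0)=0$, $H(\infty)=-\nu$ and $H'=2(1-x^2)F_0'$. Hence $\tilde x$ is its only positive zero, and $\tilde x>1$. With $y=x^2$, the series of the incomplete gamma function gives
\[
\frac{2aF_0}{xF_0'}=1+\frac{y}{a+1}+\frac{y^2}{(a+1)(a+2)}+\cdots,
\]
and $H<0$ when this exceeds $a/(a-1)$. At $y=7/4$ the three terms shown already do so. Indeed, the required inequality is $\frac34(a-1)+\frac{49(a-1)}{16(a+2)}>2$, which holds at $a=5/2$ and has an increasing left side. Since $\gamma(a,y)/\Gamma(a)$ decreases with $a$, we obtain
\begin{equation}
\tilde x^2<\tfrac74,\qquad F_0(\tilde x)<\gamma(2,\tfrac74)=1-\tfrac{11}{4}e^{-7/4}<\tfrac23.\label{est}
\end{equation}
The log-convexity of $\Gamma$ gives $\bar x^2>a-\frac12=(n-2)/2$. This proves the bound on $\tilde x/\bar x$.

Next put $\eta(z):=H(1/z)$ and $z_0:=1/\tilde x$. We claim that
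\[
\Delta(z):=\eta'(z_0)(z-z_0)-\eta(z)\ge0\qquad(z>0).
\]
In terms of $y=z^{-2}$, the derivative $\eta'$ is a positive multiple of $y^{a+1/2}(y-1)e^{-y}$. This is non-positive for $y\le1$ and log-concave for $y>1$. It increases on $1<y<a+\frac12$, an interval containing $\tilde x^2$, and tends to zero as $y\to\infty$. Therefore $\Delta$ increases for $z>z_0$, while on $(0,z_0)$ it first increases and then decreases. The claim follows from $\Delta(z_0)=0$ and, by eq.~(\ref{est}),
\[
\Delta(0^+)=\nu\left[1-2(\tilde x^2-1)F_0(\tilde x)\right]>0.
\]
Finally, $F(r)=\int F_0(r/\lambda)d\mu$ and $\bar r=\bar x\int\lambda\,d\mu$, so that
\[
0\le r_0F'(r_0)-\nu F(r_0)=\int\eta(\lambda/r_0)\,d\mu\le\eta'(z_0)\Big(\frac{\bar r}{\bar xr_0}-\frac1{\tilde x}\Big).
\]
As $\eta'(z_0)>0$, the theorem follows.
\end{proof}

For $n=4,5$ the Gaussian itself satisfies eq.~(\ref{hoop}) at large $l$~\cite{MX}. The threshold $n=6$ is therefore exact for this class.

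\subsection{Non-negative form factors}

The {\em form factor} $\hat\rho(q)$ is the Fourier transform of $\rho$ in $\mathbb R^{n-1}$. For a profile, $\hat\rho\ge0$ is equivalent to $\rho$ being a positive definite function. The densities (\ref{family}) that are allowed for $n\ge6$ vanish at the origin, so none of them is positive definite. We say that
\begin{equation}
\chi(r):=r^2\rho(r)
\end{equation}
is {\em single-peaked} if it is non-decreasing up to some radius $r_p$ and non-increasing afterwards. All the explicit densities mentioned so far have this property.

\begin{theorem}\label{t2}
Consider the profiles with $\hat\rho\ge0$ and single-peaked $\chi$.

{\rm(i)} If $n\ge8$, each of them has $r_0<\bar r$, for every $l$ and every extremal radius.

{\rm(ii)} If $4\le n\le7$, there is a non-increasing, compactly supported one with $r_0>\bar r$ for all sufficiently large $l$.
\end{theorem}

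Two observations connect different dimensions. First, a positive definite function stays positive definite when restricted to a subspace. The same radial function $\rho$ thus has a non-negative Fourier transform in every lower dimension. Second, for $1\le j\le\nu$ and $R>0$ we have $(r-R)(r/R)^{j-\nu}\le r-R$, and so
\begin{equation}
\int_0^\infty(r-R)\chi\,r^{j-1}dr\le R^{j-\nu}\int_0^\infty(r-R)\chi\,r^{\nu-1}dr=\frac{R^{j-\nu}}{\omega}(\bar r-R).\label{descent}
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
Here $\nu\ge5$. Suppose that $\bar r\le r_0$. We first reduce the problem to seven space dimensions. Define
\[
w_j(r):=\frac{j}{r^j}\int_0^r\chi(s)s^{j-1}ds,\qquad
W_j(r):=\int_0^rs^j\,d\chi(s)=r^j(\chi-w_j)=\frac{r^{j+1}}{j}\,w_j'.
\]
Since $G=\nu\chi/w_\nu$, eq.~(\ref{ext}) gives $W_\nu(r_0)\ge0$. The measure $(s^{5-\nu}-r_p^{5-\nu})\,d\chi(s)$ is non-negative, so
\[
W_5(r_0)\ge r_p^{5-\nu}W_\nu(r_0)\ge0.
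\]
The function $W_5$ starts from zero, is non-decreasing up to $r_p$ and non-increasing afterwards, and tends to $-5\int_0^\infty\chi s^4ds<0$. Its last zero $R$ therefore satisfies $R\ge\max\{r_0,r_p\}$, and $W_5\ge0$ on $(0,R]$. We take $R$ as the unit of length. Then
\begin{equation}
w_5'\ge0\ \text{ on }(0,1],\qquad w_5(1)=\chi(1)>0,\qquad \chi\text{ is non-increasing on }[1,\infty).\label{shape}
\end{equation}
Moreover, eq.~(\ref{descent}) gives
\begin{equation}
\int_0^\infty\chi(r)\,(r-1)r^4dr\le0.\label{mean7}
\end{equation}

Let $j_m$ denote the spherical Bessel functions, and put
\begin{equation}
I(t):=\int_0^tx^2j_2(x)\,dx=3\Si(t)-4\sin t+t\cos t.\label{I}
\end{equation}
The radial Fourier kernel of $\mathbb R^7$ is a positive multiple of $j_2(qr)/(qr)^2$. The positivity of the transform of $\rho$ in $\mathbb R^7$ thus reads
\begin{equation}
\int_0^\infty\chi(r)\,\frac{d}{dr}I(qr)\,dr\ge0\qquad(q>0).\label{pos7}
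\end{equation}
We combine three momenta with the constraint (\ref{mean7}) in the test function
\begin{equation}
K(r):=I(8r)+\frac{3}{20}\,I\Big(\frac{31r}{2}\Big)+\frac{3}{100}\,I\Big(\frac{45r}{2}\Big)-2r^5(5r-6).\label{K}
\end{equation}
The derivative of the last term is $-60(r-1)r^4$. Eqs.~(\ref{mean7}) and (\ref{pos7}) therefore imply
\begin{equation}
\int_0^\infty\chi K'dr\ge0.\label{contra}
\end{equation}

On the other hand, we prove in part A of the Appendix that
\begin{equation}
5K-rK'\ge0\quad(0<r\le1),\qquad K<0\quad(r\ge1).\label{Kprop}
\end{equation}
We write $\chi=w_5+rw_5'/5$ on $(0,1]$ and integrate by parts. By eqs.~(\ref{shape}) and (\ref{Kprop}),
\begin{align*}
\int_0^1\chi K'dr&=\chi(1)K(1)-\frac15\int_0^1(5K-rK')\,w_5'\,dr\le\chi(1)K(1),\\
\int_1^\infty\chi K'dr&=-\chi(1)K(1)+\int_1^\infty K\,d(-\chi)<-\chi(1)K(1).
\end{align*}
There is no boundary term at infinity, because $\chi$ is monotone there and $\int\chi r^5dr<\infty$, so that $r^6\chi\to0$. The sum of the two lines contradicts eq.~(\ref{contra}).
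\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Normalization plays no role and is omitted. Take first $n=7$. Set $\beta=1.39$, and let $\chi_0$ equal $1$ on $[0,1]$, $(\beta^2-r^2)/(\beta^2-1)$ on $[1,\beta]$, and zero beyond $\beta$. The density $\chi_0/r^2$ has mean radius
\[
\frac{24}{35}\,\frac{\beta^7-1}{\beta^6-1}<0.997.
\]
The radial Fourier kernel of $\mathbb R^6$ is a positive multiple of $J_2(qr)/(qr)^2$. After an integration by parts, the form factor of $\chi_0/r^2$ is a positive multiple of $q^{-6}Y(q)$, where
\begin{equation}
Y(q):=\int_q^{\beta q}tL(t)\,dt,\qquad L(t):=\int_0^txJ_2(x)dx=2-2J_0(t)-tJ_1(t).\label{Y}
\end{equation}
Part B of the Appendix shows that $Y(q)>0$ for all $q>0$.

It remains to remove the singularity at the origin. We first smooth the edge by setting
\[
\chi_1(r):=\int_0^\delta\chi_0(re^{-x})\psi(x)dx,\qquad \psi(x)\propto e^{-1/[x(\delta-x)]},\qquad\int_0^\delta\psi\,dx=1.
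\]
The function $\chi_1$ is smooth, non-increasing, compactly supported and equal to 1 on $[0,1]$. It is log-concave in $\ln r$, being a convolution of log-concave functions. The density $\chi_1/r^2$ is a positive superposition of dilates of $\chi_0/r^2$. It therefore has a positive form factor, and its mean radius is below 1 if $\delta$ is small. Now put
\begin{equation}
\rho_\epsilon(r):=\frac{\chi_1(r)}{(r+\epsilon)^2},\qquad0<\epsilon\le1.
\end{equation}
This is a non-increasing profile. The function $r^2\rho_\epsilon$ is log-concave in $\ln r$, hence single-peaked.

To control the form factor we use $(r+\epsilon)^{-2}=\int_0^\infty se^{-\epsilon s}e^{-sr}ds$. The transform of $e^{-sr}$ is a positive multiple of $s(s^2+q^2)^{-7/2}$. Keeping only $1\le s\le2$, we see that the transform of $(r+\epsilon)^{-2}$ is at least $Cq^{-7}$ for $q\ge1$, with $C>0$ independent of $\epsilon$. The difference $(1-\chi_1)(r+\epsilon)^{-2}$ is smooth, and its derivatives of order eight are bounded in $L^1(\mathbb R^6)$ uniformly in $\epsilon$. Its transform is thus uniformly $O(q^{-8})$. Hence $\hat\rho_\epsilon>0$ for $q\ge Q$, with $Q$ independent of $\epsilon$. As $\epsilon\to0$ we have $\rho_\epsilon\to\chi_1/r^2$ in $L^1$, so the form factors converge uniformly on $[0,Q]$. For small $\epsilon$ we conclude that $\hat\rho_\epsilon>0$ everywhere and that $\bar r<1$.

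By the two observations preceding the proof, the same function has a non-negative form factor and $\bar r<1$ for $n=4,5,6$ as well. In each dimension $r^2\rho_\epsilon$ increases strictly on $(0,1]$, so $G>\nu$ there, and $G(0^+)=\nu+2$. Thus $G-\nu$ has a positive lower bound on $(0,1]$. For large $l$, eq.~(\ref{ext}) then forces $r_0>1>\bar r$.
\end{proof}

For these sources the weak energy condition amounts to $\rho$ being non-increasing. The profiles of part (ii) satisfy it, unlike the ring-type densities with $k\ge4$ and $k\ge8$ that ref.~\cite{MX} requires for $n=6$ and $n=7$.

\section{Thermodynamic analysis}\label{sec3}

In this section neither the hoop condition nor the sign of the form factor is assumed. We use the variables
\begin{equation}
p:=\frac1{l^2}>0,\qquad\tau:=4\pi T>0,\qquad v:=r^2u,\qquad g:=\frac{rv'}{v}=n-1-G.
\end{equation}

\subsection{Entropy and free energy}

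The Hawking temperature of a horizon at radius $r$ is $T_h=f'(r)/4\pi=\tau_p(r)/4\pi$, where
\begin{equation}
\tau_p(r)=\frac{u'+pv'}{u}=\frac{\nu-G}{r}+prg=\frac{g\,(1+pr^2)-2}{r}.\label{temp}
\end{equation}
The first law $dM=T_hdS+VdP$ holds with
\begin{equation}
S=\frac{(n-2)\omega}{4}\,\sigma(r),\qquad\sigma(r):=\int_1^ru(s)ds,\qquad V=\frac{\omega\,v(r)}{n-1}.
\end{equation}
These are the entropy and volume of ref.~\cite{MX}, except that the integral starts there from $r_0$. The difference is a function of $P$ alone and cancels when two black holes are compared at the same $T$ and $P$.

As in ref.~\cite{SS}, we work with the off-shell free energy $M-TS$. Up to the factor $(n-2)\omega/16\pi$ it is
\begin{equation}
\Phi_p(r):=u+pv-\tau\sigma,\qquad\Phi_p'(r)=u\,[\tau_p(r)-\tau].\label{Phi}
\end{equation}
It tends to $+\infty$ as $r\to0$ and as $r\to\infty$, locally uniformly in $p$. Global minimizers therefore exist, and we call them {\em equilibrium radii}. An equilibrium radius $r$ has Hawking temperature $T$. It is also an outermost horizon, since $M(s)-M(r)\ge T[S(s)-S(r)]>0$ for all $s>r$.

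We say that {\em the equal area law holds at $T$} if, for some $P>0$, there are two equilibrium radii $r_1<r_2$. By eq.~(\ref{Phi}), the isobar then satisfies
\begin{equation}
T_h(r_1)=T_h(r_2)=T,\qquad\int_{r_1}^{r_2}(T_h-T)\,dS=0.\label{area}
\end{equation}
The definition is stronger than eq.~(\ref{area}), since it also demands that no other black hole have a lower free energy.

The ordinary Schwarzschild-AdS black hole has the Hawking-Page temperature $(n-2)/2\pi l$~\cite{HP}. In the $(T,P)$ plane this is the curve
\begin{equation}
P_{HP}(T)=\frac{\pi(n-1)}{4(n-2)}\,T^2.
\end{equation}
It turns out to control the smeared black hole for every profile.

\begin{lemma}\label{l1}
If an equilibrium radius satisfies $r<l$, then $\tau<2(n-2)/l$, that is, $P>P_{HP}(T)$.
\end{lemma}

\begin{proof}
We use in turn $\Phi_p(r)\le\Phi_p(l)$, $1+r^2/l^2>2r/l$ and $(ru)'=(n-2-G)u\le(n-2)u$:
\begin{align*}
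\tau[\sigma(l)-\sigma(r)]&\le2u(l)-u(r)\Big(1+\frac{r^2}{l^2}\Big)\\
&<\frac2l\,[\,lu(l)-ru(r)\,]\le\frac{2(n-2)}{l}\,[\sigma(l)-\sigma(r)].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l2}
Fix $\tau>0$, and let $R$ be a radius with $\inf_{r\ge R}v>\inf_{r>0}v$. Then for some $p>0$ there are equilibrium radii $r_1\le R\le r_2$, possibly equal.
\end{lemma}

\begin{proof}
Let $A_+$ and $A_-$ be the sets of $p>0$ for which some equilibrium radius is $\ge R$ and $\le R$, respectively. They cover $(0,\infty)$. They are closed in it, because a limit of minimizers is a minimizer. By Lemma~\ref{l1}, all equilibrium radii are at least $l$ when $p$ is small, so $A_+$ is not empty.

Now choose $s$ with $v(s)<v_R:=\inf_{r\ge R}v$. For $r\ge R$ and large $p$,
\[
\Phi_p(r)\ge\min\Phi_1+(p-1)v_R>\Phi_1(s)+(p-1)v(s)=\Phi_p(s).
\]
Thus $A_-$ is not empty either. Since an interval is connected, $A_+$ and $A_-$ intersect.
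\end{proof}

\subsection{Phase transition}

Let $\tilde r$ be the largest minimizer of $u$, which is the radius of the lightest black hole at $P=0$. We define
\begin{equation}
4\pi T_{c2}=\tau_{c2}:=\max_{r\ge\tilde r}\frac{\nu-G(r)}{r}.\label{Tc2}
\end{equation}
The function being maximized is $u'/u$. It vanishes at $\tilde r$, is positive somewhere beyond it, and is at most $\nu/r$. The maximum is therefore positive and is attained at some $r_m>\tilde r$. For eq.~(\ref{family}), $T_{c2}$ is the temperature whose isotherm touches $P=0$, as in ref.~\cite{MX}.

\begin{theorem}\label{t3}
For every $n\ge4$ and every profile, the equal area law holds at all temperatures $0<T\le T_{c2}$. Moreover, given $\epsilon>0$, for all sufficiently small $T$ it holds at a pressure between $P_{HP}(T)$ and $(1+\epsilon)P_{HP}(T)$.
\end{theorem}

\begin{proof}
For $r\ge r_m$ we have $v(r)\ge r_m^2u(\tilde r)>v(\tilde r)$. Lemma~\ref{l2} then gives a pressure with equilibrium radii $r_1\le r_m\le r_2$. Since $g(r_m)>2$, eq.~(\ref{temp}) shows that $\tau_p(r_m)>\tau_{c2}\ge\tau$. Hence $r_m$ is not an equilibrium radius, and $r_1<r_2$.

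For the second statement take $P=(1+\epsilon)P_{HP}(T)$, so that $\tau l=2(n-2)/\sqrt{1+\epsilon}$. Choose $\kappa$ with $1<\kappa<\sqrt{1+\epsilon}$. Since $F\le1$ and $F\to1$, we have $u\ge r^\nu$ and $\sigma\le\kappa r^{\nu+1}/(n-2)+C$ for some constant $C$. Therefore
\[
\Phi_p(r)\ge r^\nu\Big(1+\frac{r^2}{l^2}-\frac{2\kappa}{\sqrt{1+\epsilon}}\,\frac rl\Big)-C\tau\ge\Big(1-\frac{\kappa^2}{1+\epsilon}\Big)r^\nu-C\tau.
\]
As $\Phi_p(1)=(1+p)u(1)$ stays bounded for $\tau\to0$, the equilibrium radii at this pressure stay below some fixed $R$. Enlarging $R$, we may assume $u'(R)>0$.

Let $\tau$ be so small that $\tau<u'(R)/u(R)$ and $2(n-2)/\tau>R$. By eq.~(\ref{temp}), $R$ is not an equilibrium radius at any pressure. By Lemma~\ref{l1}, all equilibrium radii at $P=P_{HP}(T)$ exceed $R$. The connectedness argument of Lemma~\ref{l2}, applied between the two pressures, gives equilibrium radii $r_1<R<r_2$.
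\end{proof}

\subsection{Equation of state}

We now determine the full range of the law when $G$ is non-increasing. This condition holds whenever $\ln\rho$ is a concave function of $\ln r$, because
\begin{equation}
\frac1{G(r)}=\int_0^1\frac{\rho(zr)}{\rho(r)}\,z^{n-2}dz\label{invG}
\end{equation}
and the integrand is then non-decreasing in $r$. It covers eq.~(\ref{family}) for all $n$ and $k$, the Lorentzian types, and $e^{-(r/\lambda)^\alpha}$ for all $\alpha>0$.

The integral $\int_1^\infty G\,dr/r=-\ln F(1)$ is finite, so $G\to0$ at infinity. Thus $g$ is positive exactly on an interval $(r_*,\infty)$ with $r_*\ge0$. By eq.~(\ref{temp}), all horizons of positive temperature lie in this interval. The equation of state there is
\begin{equation}
p_\tau(r)=\frac{\tau r+2}{r^2g(r)}-\frac1{r^2}.\label{eos}
\end{equation}
Since $\Phi_p'=v'(p-p_\tau)$, eq.~(\ref{area}) is equivalent to the usual equal area condition for the isotherm in the $(V,P)$ plane.

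\begin{theorem}\label{t4}
Let $n\ge4$ and let $G$ be non-increasing. There is a temperature $T_{c1}$ with
\begin{equation}
T_{c2}<T_{c1}\le2T_{c2}\label{two}
\end{equation}
such that the equal area law holds for all $0<T<T_{c1}$, while for $T>T_{c1}$ the isotherm is strictly decreasing and the law fails. If $\rho$ is analytic for $r>0$, the law also fails at $T_{c1}$. Every coexistence point satisfies
\begin{equation}
P>\frac{\pi(n-1)}{4(n-2)}\,T^2,\qquad\text{equivalently}\qquad T<\frac{n-2}{2\pi l}.\label{HPb}
\end{equation}
The factor $2$ in eq.~(\ref{two}) and the constant in eq.~(\ref{HPb}) are optimal in every dimension, already within the family (\ref{family}).
\end{theorem}

\begin{proof}
We first show that the law fails at $\tau$ if and only if $p_\tau$ is strictly decreasing on $(r_*,\infty)$. If the law holds, then $p_\tau(r_1)=p_\tau(r_2)$. Suppose instead that it fails. As $v$ increases strictly on $(r_*,\infty)$, Lemma~\ref{l2} shows that each $r>r_*$ is the unique equilibrium radius at some pressure, which must be $p_\tau(r)$. For $r<r'$, with pressures $p$ and $p'$, we add the inequalities $\Phi_p(r)<\Phi_p(r')$ and $\Phi_{p'}(r')<\Phi_{p'}(r)$. The result is $(p-p')[v(r')-v(r)]>0$, so $p>p'$.

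Next, $p_{\tau'}=p_\tau+(\tau'-\tau)/(rg)$, and $1/(rg)$ is strictly decreasing. If one isotherm is strictly decreasing, so are all hotter ones. We let $\tau_{c1}=4\pi T_{c1}$ be the infimum of the values of $\tau$ with a strictly decreasing isotherm.

At $\tau=\tau_{c2}$ the isotherm vanishes at $r_m$ and is positive at any sufficiently large $r'$. The inequality $p_\tau(r_m)<p_\tau(r')$ persists for slightly larger $\tau$, so $\tau_{c1}>\tau_{c2}$. For the upper bound let $\tau\ge2\tau_{c2}$ and $r_*<r<r'$. Replacing $g(r')$ by $g(r)$ in eq.~(\ref{eos}) can only raise $p_\tau(r')$. Since $g(r)-2\le\tau_{c2}r$, we also have
\[
\frac{d}{ds}\left[\frac{\tau s+2}{s^2g(r)}-\frac1{s^2}\right]=\frac{2[g(r)-2]-\tau s}{s^3g(r)}<0\qquad(s>r).
\]
Hence $p_\tau(r')<p_\tau(r)$, which proves eq.~(\ref{two}). At $\tau_{c1}$ the isotherm is non-increasing by continuity, and it is not constant. If it is analytic, it is therefore strictly decreasing.

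The function $\tau_p(r)=g\,(1/r+pr)-2/r$ increases strictly for $r>\max\{l,r_*\}$. Two coexisting radii have the same temperature, so $r_1<l$. Lemma~\ref{l1} now gives eq.~(\ref{HPb}), and Theorem~\ref{t3} shows that its constant is optimal for each profile.

Finally, take eq.~(\ref{family}) in units where $\rho\propto r^ke^{-Ar^2}$ with $A=(n+k-1)/2$, and let $k\to\infty$. For $r<1$, eq.~(\ref{invG}) and $1-z^2\le-2\ln z$ give $G\ge2A(1-r^2)\to\infty$. For $r>1$ we have $F=\gamma(A,Ar^2)/\Gamma(A)\to1$. Since $G(r)\ln(r/s)\le-\ln F(s)$ for $1<s<r$, it follows that $G(r)\to0$. Consequently $\tau_{c2}\to\nu$, and
\[
p_\tau(r)\to\frac{\tau r-\nu}{(n-1)r^2}\qquad(r>1).
\]
If $\tau<2\nu$, this limit increases strictly on $(1,2\nu/\tau)$, so $\tau_{c1}\ge\tau$ for large $k$. Thus $T_{c1}/T_{c2}\to2$.
\end{proof}

In particular, for all the densities (\ref{family}) the equal area law holds exactly for $0<T<T_{c1}$. The values quoted in ref.~\cite{MX} for $n=5$ and $k=3$ give $T_{c1}/T_{c2}=0.08164/0.04869\approx1.68$, in agreement with eq.~(\ref{two}).

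The lower bound of ref.~\cite{MX} came from discarding the part of the isotherm with $P<0$. That part contains no equilibrium radius, so the Maxwell construction removes it in any case. The construction can also be made without it, since eq.~(\ref{area}) involves a single positive pressure. By eq.~(\ref{temp}), $r\tau_p(r)$ increases for $r>r_*$. Every state between $r_1$ and $r_2$ on that isobar is therefore an AdS black hole of positive temperature.

\section{Summary}\label{sec4}

In section~\ref{sec2} we determined the dimensions in which a smeared point mass can satisfy the hoop condition $\bar r\le r_0$. The obstruction for $n\ge6$, found in ref.~\cite{MX} for the Gaussian, applies to every superposition of Gaussians. A non-negative form factor with single-peaked $r^2\rho$ allows exactly two more dimensions. In particular, no such source satisfies the condition in ten or eleven dimensions. We have not determined the critical dimension when $r^2\rho$ has several peaks.

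In section~\ref{sec3} we proved that the equal area law has no lower temperature bound, whatever the profile. When $G$ is non-increasing, its range is an interval from zero to $T_{c1}$, and $T_{c2}$ fixes $T_{c1}$ within an optimal factor of two. All coexistence points then lie below the Hawking-Page temperature, which is approached at low pressure. As in the Maxwell construction of ref.~\cite{MX}, these statements compare black holes with each other and not with thermal radiation.

\section*{Appendix}

The decimals below are values of closed expressions, or standard values of Bessel functions and of the sine integral~\cite{AS}.

\subsection*{A. Proof of eq.~(\ref{Kprop})}

Integration by parts gives $|\Si(t)-\pi/2|\le2/t$ and
\begin{equation}
\left|I(t)-\frac{3\pi}{2}-\Big(t-\frac3t\Big)\cos t+\Big(4+\frac3{t^2}\Big)\sin t\right|\le\frac{12}{t^3}.\tag{A1}
\end{equation}

{\em The range $r\ge1$.} For $t\ge12$ we have $I(t)\le3\Si(t)+\sqrt{t^2+16}<t+6$. For $r\ge1.55$ this gives
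\[
K(r)<11r+7.08-2r^5(5r-6).
\]
The right side is decreasing there and is below $-7$ at $r=1.55$.

For $1\le r\le1.55$ we interpolate between the values in Table~\ref{tab}. From
\[
I''=\Big(2-\frac3{t^2}\Big)\sin t+\Big(\frac3t-t\Big)\cos t
\]
we get $|I''|^2\le t^2-2-3t^{-2}+9t^{-4}<t^2$ for $t\ge2$. Hence, on this interval,
\[
K''\ge-1413\,r-60r^3(5r-4)>-3200.
\]
Between two nodes at distance $h$, the function $K$ can therefore exceed the larger endpoint value by at most $3200h^2/8$. On $[1,1.4]$ we have $h=1/40$, this allowance is $0.25$, and all node values are at most $-0.38$. On $[1.4,1.55]$ we have $h=1/20$, the allowance is $1$, and all node values are at most $-1.35$. Thus $K<0$ for all $r\ge1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c||c|c||c|c||c|c|}
\hline
$r$&$K$&$r$&$K$&$r$&$K$&$r$&$K$\\ \hline
1.000&$-0.45$&1.125&$-0.93$&1.250&$-0.57$&1.375&$-0.94$\\
1.025&$-1.36$&1.150&$-0.61$&1.275&$-0.64$&1.400&$-1.38$\\
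1.050&$-1.71$&1.175&$-0.44$&1.300&$-0.66$&1.450&$-3.16$\\
1.075&$-1.63$&1.200&$-0.41$&1.325&$-0.67$&1.500&$-6.42$\\
1.100&$-1.31$&1.225&$-0.48$&1.350&$-0.73$&1.550&$-11.91$\\ \hline
\end{tabular}
\end{center}
\caption{Values of the function (\ref{K}), to within $0.03$. By eq.~(A1), checking them to this accuracy requires only sines and cosines.}
\label{tab}
\end{table}

{\em The range $0<r\le1$.} Define
\begin{equation}
E(t):=5I-tI'=15\Si(t)+(t^2-23)\sin t+8t\cos t,\qquad E'=t^3j_3(t).\tag{A2}
\end{equation}
With $t=8r\in(0,8]$,
\begin{equation}
5K-rK'=E(t)+\frac3{20}E\Big(\frac{31t}{16}\Big)+\frac3{100}E\Big(\frac{45t}{16}\Big)+10r^6.\tag{A3}
\end{equation}
The first positive zeros of $j_3$ are $z_1\approx6.988$ and $z_2\approx10.417$. We need three facts.

(a) $E>0$ on $(0,8.75]$. Indeed, $E$ increases from zero up to $z_1$ and decreases on $[z_1,z_2]$, and $E(8.75)>3$.

(b) $E(t)\ge-t^2$ for all $t>0$. For $t\ge8.75$ this follows from $15\Si(t)>13$ and $(t^2-23)^2+64t^2\le(t^2+13)^2$. For smaller $t$ it follows from (a).

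(c) On $(0,8]$ the function $E/t^2$ first increases and then decreases. Its derivative has the sign of $Z:=tE'-2E$, where $Z(0)=0$ and $Z'=t^2(t^2j_3)'$. By the product formula for Bessel functions, $t^2j_3$ is log-concave on $(0,z_1)$. So $Z$ first increases and then decreases there. On $[z_1,8]$ we have $E'\le0<E$, so $Z<0$.

At $t=3.1$, $4.5$ and $8$, eq.~(A2) gives $E>2.43$, $19.9$ and $54.8$, respectively. By (c), $E\ge0.25\,t^2$ on $[3.1,4.5]$ and $E\ge0.85\,t^2$ on $[4.5,8]$. We now apply (a) and (b) to eq.~(A3).
\begin{itemize}
\item If $t\le3.1$, all three arguments are below $8.75$, so all terms are positive.
\item If $3.1\le t\le4.5$, the second term is positive and the third is at least $-0.24\,t^2$.
\item If $4.5\le t\le8$, the second and third terms together are at least $-0.81\,t^2$.
\end{itemize}
In each case the sum is positive, which completes the proof of eq.~(\ref{Kprop}).

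\subsection*{B. Positivity of $Y(q)$}

Since $L'=tJ_2$, the first turning points of $L$ are the zeros $5.136$, $8.417$ and $11.620$ of $J_2$. Also $L(7)>1.4$ and $L(7.7)>0.1$, and the value of $L$ at its local minimum near $8.417$ exceeds $-0.42$. Hence $L>0$ on $(0,7.7]$, $L>1.4$ on $[6.4,7]$, and $L>-0.42$ on $(0,11.6]$.

If $q\le5.5$, then $\beta q<7.7$ and $Y(q)>0$. If $5.5\le q\le6.4$, then $7<\beta q<8.9$ and
\[
Y(q)\ge1.4\,\frac{7^2-6.4^2}{2}-0.42\,\frac{8.9^2-7.7^2}{2}>0.
\]

For $q\ge6.4$ we integrate eq.~(\ref{Y}) explicitly,
\[
Y(q)=(\beta^2-1)q^2-U(\beta q)+U(q),\qquad U(t):=4tJ_1(t)-t^2J_0(t).
\]
The function $y=\sqrt t\,J_0$ solves $y''+By=0$ with $B=1+1/(4t^2)$. As $B$ decreases, $y^2+y'^2/B$ increases to its limit $2/\pi$. We have $U=-t^{3/2}[(1-2/t^2)y+4y'/t]$, so the Cauchy-Schwarz inequality gives
\begin{equation}
U^2\le\frac{2t^3}{\pi}\Big(1+\frac{12}{t^2}+\frac8{t^4}\Big).\tag{A4}
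\end{equation}
For $q\ge6.4$ this implies $|U(q)|\le0.91\,q^{3/2}$ and $|U(\beta q)|\le0.86\,(\beta q)^{3/2}$. Consequently
\[
Y(q)\ge q^{3/2}\left(0.9321\sqrt q-2.32\right)>0.
\]

\end{document}
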